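\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\newcommand{\sminus}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\newtheorem{theom}{\itshape Theorem}[section]
\newtheorem{cor}[theom]{\itshape Corollary}
\newtheorem{lem}[theom]{\itshape Lemma}

\begin{document}

\title{Orienting the chords of a real algebraic link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real chords of a nonsingular real algebraic space curve, each with a
marked point off the curve, form a naturally oriented $3$-manifold. The
encomplexed writhe is the degree of the map that sends a chord to its
marked point. This gives a short proof of Viro's theorem that the
encomplexed writhe depends neither on the projection nor on the choice of
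the curve in its rigid isotopy class.
\end{abstract}

\maketitle

\section{Introduction}\label{sI}

This note gives a short proof of the main theorem of Viro's paper
\cite{Viro}. The proof occupies Sections \ref{sChords}--\ref{sPf2}.
Beyond calculus, it relies only on the basic property of the degree of a
proper map. The Introduction is informal, and the proof does not depend
on it.

\subsection{A writhe that does not jump}\label{sI1}
The writhe of a knot diagram is the sum of the signs of its crossings.
It jumps when a small loop of the diagram shrinks to a cusp and
disappears. If the knot is algebraic, the double point survives this
event: it becomes an isolated real point of the projection, at which two
conjugate imaginary branches meet. Viro gave signs to these points too.
He proved that the total sum, the \textit{encomplexed writhe}, does not
change when the center of projection moves or when the curve is deformed
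through nonsingular real algebraic curves.

\subsection{Earlier proofs}\label{sI2}
The proof in \cite{Viro} follows the diagram. The deformation is made
generic and cut into local moves of five types. The move that passes
through a cusp is brought to a normal form, and the sum is compared before
and after each move. A full account along these lines has to justify both
the list of moves and the normal form.

Ekholm \cite{Ekholm} found a homological proof. He chooses a normal vector
field on the real part, uses it to push the complex curve off $\R P^3$,
intersects the result with a $4$-chain called the shade, and adds the
self-linking number of the real part. He then shows that the sum is
independent of the field, is invariant, and equals Viro's number. His
theory also covers higher dimensions and a wider class of deformations.

Agostini and Kummer \cite{AK} defined a writhe over more general fields as
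the $\mathbb A^1$-degree of a linear projection of a secant variety, which
they orient by an Ulrich sheaf. Over $\R$ they recover Viro's number.
Their construction requires a non-effective theta characteristic and the
identifiability of the secant variety, and the deformations they treat are
algebraic isotopies.

\subsection{Chords instead of diagrams}\label{sI3}
A double point of the projection from $c$ is a chord of the curve passing
through $c$. So consider all real chords at once, mark a point on each, and
ask how many times the marked point sweeps out the complement of the link.
The chords with real ends form one family, and the chords with conjugate
imaginary ends form another. Each family has an evident orientation, and
the two have a common boundary, which consists of the tangent lines. A
linear change of coordinates shows that the orientations agree across this
boundary. Thus the question has an answer, the degree of a map, and
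computing it at $c$ gives Viro's sum.

For example, a point off a twisted cubic lies on exactly one chord,
possibly a tangent. The marked point sweeps out the complement once, and
the encomplexed writhe is $\pm1$.

In this argument the deformation is never put in general position, so
there are no moves to list and no normal form to establish. No framing,
auxiliary chain or sheaf has to be chosen.

\subsection{What is borrowed}\label{sI4}
The theorem and the sign of a solitary point are Viro's; the sign of a
projective crossing comes from Drobotukhina \cite{Dr}. The view of the
encomplexed writhe as the degree of a secant map appears in \cite{AK},
which is the closest earlier work. For two disjoint circles in $\R P^3$,
Julia Viro \cite{JV} expressed the doubled linking number as the degree of
a map from a space of collinear triples. The treatment of chords with real
ends below is essentially hers. Joining real pairs of points to conjugate
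pairs is the classical description of the real part of a symmetric square.
What is added here is the direct orientation of the whole space of marked
chords, and the resulting elementary proof for all nonsingular curves and
all rigid isotopies.

\section{Real algebraic links and their chords}\label{sLinks}

Fix an orientation of $\R P^3$. A \textit{real algebraic link} is a
nonsingular real algebraic curve $A$ in projective $3$-space; $\R A$ and
$\C A$ denote its sets of real and complex points. The curve may be
reducible, and $\R A$ may be empty.

A point $c\in\R P^3\sminus\R A$ is a \textit{generic center} if the
projection $p_c$ from $c$ immerses $\C A$ in $\C P^2$ and the only multiple
points of the image are transversal double points. A real double point is
a \textit{crossing} if its two preimages $a$, $b$ are real. It is
\textit{solitary} if they are imaginary, in which case $b=\bar a$. In both
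cases the line $L$ through $a$ and $b$ is real and contains $c$. We recall
the signs attached to these points in \cite{Viro}.

\subsection{The sign of a crossing}\label{sCross}
Suppose that $a$ and $b$ lie on the same component of $\R A$. Orient this
component, and let $v$, $w$ be positive tangent vectors at $a$, $b$. Take an
affine chart containing one of the two segments of $\R L$ with ends $a$,
$b$. The \textit{local writhe} is the sign of the frame
$$
v,\quad b-a,\quad w .
$$
Reversing the component, exchanging $a$ and $b$, or taking the other
segment does not affect this sign \cite[Section 2.1]{Viro}.

\subsection{The sign of a solitary point}\label{sSol}
Realize the plane of projection as a real plane $P$ missing $c$. Orient
$\R L$ as the boundary of the half of $\C L\sminus\R L$ that contains $a$.
Orient $\R P$ near the solitary point so that its intersection number in
$\C P$ with the image of the branch through $a$ is $+1$. The
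\textit{local writhe} is the intersection number of $\R P$ and $\R L$ in
$\R P^3$ for these orientations. It does not depend on $P$, since the
planes missing $c$ form a connected set. Replacing $a$ by $\bar a$ reverses
both orientations and so preserves it.

\subsection{The invariance theorem}\label{sThm}
The \textit{encomplexed writhe} $\C w(A,c)$ is the sum of the local writhes
over all solitary points and over the crossings of each component of $\R A$
with itself.

A \textit{rigid isotopy} is a family of real algebraic links $A_\tau$,
$1\le\tau\le2$, such that $\C A_\tau=j_\tau(\C A_1)$ for a smooth isotopy
$j_\tau\colon\C A_1\to\C P^3$ commuting with complex
conjugation.\footnote{This is the usual notion. The space of nonsingular
real curves of a given degree is semialgebraic, so a path in it can be
replaced by a smooth one with the same ends. Ehresmann's fibration theorem,
applied with a metric invariant under conjugation, then gives $j_\tau$.}

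\begin{theom}[Viro]\label{main}
Let $A_1$ and $A_2$ be rigidly isotopic real algebraic links, with generic
centers $c_1$ and $c_2$ respectively. Then
$$
\C w(A_1,c_1)=\C w(A_2,c_2).
$$
\end{theom}

The case $c_1=c_2$ is the main theorem of \cite{Viro}. A constant isotopy
gives independence of the center, and hence the following.

\begin{cor}
The number $\C w(A)=\C w(A,c)$ depends only on the rigid isotopy class
of~$A$.\qed
\end{cor}

\subsection{The space of marked chords}\label{sChords}
Reparametrize the isotopy so that it is stationary near its ends, and
extend it to all $\tau\in\R$ by keeping it constant outside $[1,2]$.

Call an unordered pair $\{a,b\}$ of points of $\C A_\tau$
\textit{admissible} if $a$ and $b$ are conjugate imaginary points, or lie on
the same component of $\R A_\tau$. In the second case we allow $a=b$. The
\textit{chord} of the pair is the real line through $a$ and $b$, or the
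tangent line if $a=b$. Put
\begin{align*}
Y&=\{(\tau,m)\in\R\times\R P^3 : m\notin\R A_\tau\},\\
X&=\{(\tau,\{a,b\},m) : (\tau,m)\in Y,\ \{a,b\}\text{ is admissible for }
A_\tau,\\
&\hspace{11em} m\text{ lies on the chord of }\{a,b\}\}.
\end{align*}
We give $X$ the topology of a subset of
$\R\times\operatorname{Sym}^2\C P^3\times\R P^3$ and define
$$
f\colon X\to Y,\qquad f(\tau,\{a,b\},m)=(\tau,m).
$$

Let $X'\subset X$ be the open set where $a\ne b$. It is a smooth
$4$-manifold with local coordinates $(\tau,s,r,t)$, where $s,t$ locate the
pair and $r$ locates $m$ on the chord. Orient $X'$ by choosing these
coordinates as follows.

\begin{itemize}
\item \textit{Real ends.} The coordinates $s$ of $a$ and $t$ of $b$
increase along an orientation of their component. The coordinate $r$
increases as $m$ moves from $a$ to $b$ along the segment containing $m$.
\item \textit{Imaginary ends.} The function $s+it$ is a holomorphic
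coordinate of $a$ on $\C A_\tau$. The coordinate $r$ increases along the
boundary of the half of the complexified chord that contains $a$.
\end{itemize}

This orientation is well defined. In both cases, exchanging $a$ and $b$
reverses the orientation of the $(s,t)$-plane and also the direction of
$r$. Reversing a component reverses both $s$ and $t$.

\subsection{Reduction of Theorem \ref{main} to two lemmas}\label{sRed}
Orient $Y$ as an open subset of $\R\times\R P^3$.

\begin{lem}\label{lem1}
The map $f$ is proper, $X$ is a topological $4$-manifold without boundary,
and the orientation of $X'$ extends to $X$.
\end{lem}

\begin{lem}\label{lem2}
Let $c$ be a generic center for $A_\tau$. At each point
$(\tau,\{a,b\},c)$ of $X'$, the Jacobian of $f$ is nonzero and its sign is
the local writhe of the double point $p_c(a)=p_c(b)$.
\end{lem}

We use the following standard fact \cite[Chapter VIII, \S4]{Dold}.
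\textit{A proper continuous map $f$ from an oriented topological
$n$-manifold to a connected oriented one, both without boundary, has a
degree: the sum of the local degrees of $f$ is the same over every finite
fiber. Where $f$ is smooth with nonzero Jacobian, the local degree is the
sign of the Jacobian.}

\begin{proof}[Proof of Theorem \ref{main}]
The manifold $Y$ is connected, because its projection to $\R$ is open and
has nonempty connected fibers $\R P^3\sminus\R A_\tau$. By Lemma
\ref{lem1}, $f$ has a degree.

Let $c$ be a generic center for $A_\tau$. No tangent line passes through
$c$, so $f^{-1}(\tau,c)$ lies in $X'$. Its points correspond bijectively to
the double points counted in $\C w(A_\tau,c)$. By Lemma \ref{lem2},
$$
\C w(A_\tau,c)=\deg f .
$$
Apply this to $(1,c_1)$ and $(2,c_2)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem1}}\label{sPf1}
Consider a point $(\tau_0,\{p,p\},m_0)$ of $X\sminus X'$. Choose real affine
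coordinates in which $p$ and $m_0$ are finite and the last coordinate, the
\textit{height}, is not constant on the tangent line at $p$. For $\tau$ near
$\tau_0$, the part of $\C A_\tau$ near $p$ is parametrized by its height,
which ranges over a small disk centered on $\R$. The parametrization
$\gamma_\tau$ is holomorphic, commutes with conjugation and depends smoothly
on $\tau$.

The chord joining the points of heights $\alpha$ and $\beta$ passes through
$\gamma_\tau(\alpha)$ in the direction
$$
\int_0^1\gamma_\tau'\bigl(\alpha+\theta(\beta-\alpha)\bigr)\,d\theta .
$$
This vector has height $1$, and the formula holds for $\alpha=\beta$ as
well. So the chord depends continuously on $\tau$ and the pair, tangents
included.

Over a compact interval of values of $\tau$, the admissible pairs form a
compact set: they are the images under $j_\tau$ of the pairs $\{a,\bar a\}$
with $a\in\C A_1$ and of the pairs in a single component of $\R A_1$. Hence
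the triples $(\tau,\{a,b\},m)$ with $m$ anywhere on the real chord form a
compact set too. The preimage under $f$ of a compact subset of $Y$ is closed
in such a set. Thus $f$ is proper.

A pair near $\{p,p\}$ is admissible exactly when its heights are real or
conjugate. After ordering the pair suitably, we can therefore write them
as
$$
(\alpha,\beta)=
\begin{cases}
(u-h,\ u+h), & h\ge0,\\
(u-ih,\ u+ih), & h\le0,
\end{cases}
$$
with unique real $u$ and $h$. These depend continuously on the pair, since
$2u=\alpha+\beta$ and $4h|h|=(\alpha-\beta)^2$. Let $z$ be the height of
$m$. Then $(\tau,u,h,z)$ is a chart of $X$ near our point, and $X'$ is given
in it by $h\ne0$. Since $m_0\ne p$, we may shrink the chart so that
$|z-u|>|h|$ throughout. It remains to compare this chart with the
orientation of $X'$.

For $h>0$, orient the real arc upward. The point $m$ is not on the finite
segment from $a$ to $b$. Along the other segment one travels from $a$ to $b$
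downward, through infinity. So we may take
$$
(s,r,t)=(u-h,\ -z,\ u+h).
$$
For $h<0$, the height $\alpha$ of $a$ lies in the upper half-plane, whose
boundary is directed toward increasing $z$. So we may take
$$
(s,r,t)=(u,\ z,\ -h).
$$
The Jacobians of these two substitutions with respect to $(u,h,z)$ are $2$
and $1$. Both are positive, so the chart agrees with the orientation of
$X'$ on both sides of $h=0$. As $X'$ is dense in $X$, any two such charts
also agree with each other.\qed

\subsection{Proof of Lemma \ref{lem2}}\label{sPf2}
Since $f$ preserves $\tau$, we may fix $\tau$ and examine the frame
$\partial_sm$, $\partial_rm$, $\partial_tm$ at $m=c$.

\textit{Real ends.} Take an affine chart containing the segment from $a$ to
$b$ on which $c$ lies. Then $m=(1-r)a(s)+r\,b(t)$ with $0<r<1$, and the
frame is
$$
(1-r)v,\quad b-a,\quad rw .
$$
It is nondegenerate because the projected branches are transversal. Up to
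positive factors, it is the frame of Section \ref{sCross}.

\textit{Imaginary ends.} Choose real affine coordinates $(x,y,z)$ with $c=0$
and $a=(0,0,i)$. To find them, represent $a$ by a vector of $\C^4$ scaled so
that its real part represents $c$, and include its real and imaginary parts
in a basis of $\R^4$. Write the marked point of a nearby chord as
$$
m=\Re a+r\Im a .
$$
The end $a$ corresponds to $r=i$, so $r$ has the required direction. At our
point $r=0$ and $\partial_rm=l$, where $l=(0,0,1)$. Modulo $\C l$, write
$\partial_sa=\xi-i\eta$, with real vectors $\xi,\eta$ in the $xy$-plane.
Then $\partial_ta=i\,\partial_sa=\eta+i\xi$ modulo $\C l$. Up to adding
multiples of $l$ to its first and last vectors, our frame is thus
$$
\xi,\quad l,\quad\eta .
$$

Now compute the local writhe on the plane $P=\{z=1\}$. The projection is
$(x,y,z)\mapsto(x/z,y/z)$, so the two branches of the image are tangent to
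$\C(\xi-i\eta)$ and $\C(\xi+i\eta)$, the first coming from $a$. These lines
are distinct, so $\xi$ and $\eta$ are independent. The real bases
$$
(\eta,\ \xi,\ \xi-i\eta,\ \eta+i\xi),\qquad
(\eta,\ \xi,\ -i\eta,\ i\xi),\qquad
(\eta,\ i\eta,\ \xi,\ i\xi)
$$
of $\C^2$ define the same orientation, which is the complex one. Hence
Section \ref{sSol} orients $\R P$ by $\eta,\xi$. It orients $\R L$ by $l$.
The local writhe is therefore the sign of $\eta,\xi,l$, which is an even
permutation of our frame.\qed

\section{Generalizations}\label{sGen}

Two other versions of the invariant, both introduced in \cite{Viro}, are
covered by the same argument.

\subsection{Oriented links}\label{sOr}
If $\R A$ is oriented, the rule of Section \ref{sCross} also gives a sign to
each crossing of two different components. To include these crossings in
the sum, declare all pairs of real points admissible, and let $s$ and $t$
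increase along the given orientation, carried along by the isotopy. The new
pairs add open and closed pieces to $X$ that lie entirely in $X'$. The
proofs of both lemmas are unchanged. So this sum too is independent of the
center and invariant under rigid isotopy.

\subsection{Imaginary singular points}\label{sSing}
Let the curves $A_\tau$ have singular points, none of them real, and
suppose that their normalizations form a smooth family of equivariant maps
of one oriented surface to $\C P^3$. Take admissible pairs on that surface.
Near real points nothing changes. At imaginary points, Lemma \ref{lem1}
needs only that conjugation reverses the orientation of the surface and
that conjugate points have distinct images. Lemma \ref{lem2} applies to a
center $c$ that avoids the finitely many real lines through the singular
points, provided that every real line through $c$ meeting the curve more
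than once, counted with multiplicity, gives a transversal double point of
the projection. For all such $\tau$ and $c$, the encomplexed writhe again
equals $\deg f$.

\end{document}
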